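\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KS}{\mathrm{KS}}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Ber}{Ber}

\title{On the Rank and Kernel of Sparse Random Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeMichele, Glasgow and Moreira proved that if $np\to\infty$ and $p\le 1/2$, then with high probability the Karp--Sipser core of $\mathbb{G}(n,p)$ is non-singular, so that leaf removal computes the corank of the graph exactly. We give a short proof of this theorem, of its bipartite counterpart, and of the accompanying characterization of minimal linear dependencies. The proof has two probabilistic steps: a first moment calculation modulo $2$, and a resampling of part of one column. It covers the whole range of $p$ at once, bounds the failure probability by $O((np)^{-1/4})$, and quotes only the Erd\H{o}s--Littlewood--Offord inequality.
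\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $0<p\le 1/2$ and $d=np$. We consider two random $n\times n$ matrices. The first is the adjacency matrix $A$ of $G\sim\mathbb{G}(n,p)$. The second is a matrix $B$ of independent $\Ber(p)$ entries, which we view as the bi-adjacency matrix of a bipartite graph $H$, with rows indexed by the side $L$ and columns by the side $R$.

Costello, Tao and Vu \cite{CTV} showed that $A$ is invertible with high probability for constant $p$, and Costello and Vu \cite{CV08} located the threshold for invertibility at $\log(n)/n$. Below the threshold, one hopes to read the corank off the graph. Costello and Vu \cite{CV10} did this for $d=\Omega(\log n)$. For constant $d$, Bordenave, Lelarge and Salez \cite{BLS} found the corank up to an error of $o(n)$.

The relevant combinatorial procedure is the \emph{leaf removal} of Karp and Sipser \cite{KS}: as long as some vertex has degree one, delete that vertex together with its neighbor. When this stops, we write $I_{\KS}$ for the set of surviving vertices of degree zero. The other survivors induce the \emph{Karp--Sipser core} $G_{\KS}$ (or $H_{\KS}$), in which all degrees are at least two. The following two theorems, with failure probability $o(1)$ as $d\to\infty$, are the main results of DeMichele, Glasgow and Moreira \cite{DGM}.

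\begin{theorem}[Rank of $A$]\label{thm:A}
With probability $1-O(d^{-1/4})$, the adjacency matrix of $G_{\KS}$ is non-singular and
\[\corank(A)=|I_{\KS}|.\]
\end{theorem}

\begin{theorem}[Rank of $B$]\label{thm:B}
With probability $1-O(d^{-1/2})$, the bi-adjacency matrix of $H_{\KS}$ has full row rank or full column rank, and
\[\corank(B)=\max\left(|I_{\KS}\cap L|,\,|I_{\KS}\cap R|\right).\]
\end{theorem}

Our purpose is to give a simple proof of both. As in \cite{DGM}, they come from a description of the kernel.

\begin{definition}[Minimal dependency]
A set $S$ of columns of a matrix $M$ is a \emph{minimal dependency} if it is linearly dependent and none of its proper subsets is.
\end{definition}

In this case the submatrix $M_S$ formed by these columns has rank $|S|-1$. Up to scaling, $M$ has exactly one kernel vector with support $S$, and we denote it by $x^S$.

\begin{definition}[Tree dependency]
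A set $S$ of columns of a $\{0,1\}$-matrix $M$ is a \emph{tree dependency} if the non-zero rows of $M_S$ form the edge-vertex incidence matrix of a tree with vertex set $S$. (A zero column corresponds to the tree with one vertex.)
\end{definition}

A tree dependency is a minimal dependency, and $x^S$ is the proper coloring of the tree by $\pm1$. The next two theorems, also proved in \cite{DGM} with failure probability $o(1)$, give a converse.

\begin{theorem}[Minimal dependencies in $A$]\label{char:A}
With probability $1-O(d^{-1/4})$, every minimal dependency of $A$ is a tree dependency.
\end{theorem}

\begin{theorem}[Minimal dependencies in $B$]\label{char:B}
With probability $1-O(d^{-1/2})$, there is $M\in\{B,B^\top\}$ such that every minimal dependency of $M$ is a tree dependency.
\end{theorem}

To our knowledge, the only earlier proof of these four theorems is the one in \cite{DGM}. Glasgow, Kwan, Sah and Sawhney \cite{GKSS} later determined the exact corank for each constant $d\ne e$, where certain cycles also contribute, by a considerably more involved argument. The additional results of \cite{DGM}, on $k$-cores and gradient codes, are not treated here.

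\subsection{Notation}
We write $M_S$ for the submatrix of $M$ with column set $S$, and $M^W$ for the submatrix with row set $W$. Linear algebra is over $\R$ unless $\F_2$ is specified, and a matrix with no columns has full column rank. A set is \emph{small} if it has at most $n/10$ elements. A vector is \emph{sparse} if its support is small, and \emph{dense} otherwise. All implied constants are absolute. We may therefore assume throughout that $d$, and with it $n\ge 2d$, exceeds a large constant.

\subsection{Outline}
Section~\ref{sec:overview} describes the proof and the origin of its ingredients. Sections~\ref{sec:small} and~\ref{sec:large} contain the two probabilistic steps. We combine them in Section~\ref{sec:char} to obtain Theorems~\ref{char:A} and~\ref{char:B}, and we deduce Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:ks}.

\section{Technical Overview}\label{sec:overview}

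Like the authors of \cite{DGM}, we separate dependencies into a small and a large domain. The savings come from the way each domain is treated.

\subsection{Small Domain}
In \cite{DGM}, dependencies with up to a constant fraction of the columns are divided into three ranges of size, each with its own argument. The first range requires a random walk coupling, a long binomial estimate, and a classification of the dependencies of $k$ columns with $2k-2$, $2k-1$ or $2k$ ones.

We replace all of this by a first moment calculation over $\F_2$. Ferber, Kwan and Sauermann \cite{FKS} used reduction modulo $2$ to exclude sparse kernel vectors of $B$ above the threshold $\log(n)/n$. Below the threshold such vectors exist, but parity identifies them. A minimal dependency of $k$ columns over $\F_2$ has an even number of ones, so it is either a tree or has at least $2k$ ones. When $kp<1$, requiring $2k$ ones costs a factor $(kp)^k$ in probability, which cancels the dependence on $n$ in $\binom nk$.

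\subsection{Large Domain}
By Markov's inequality, it is enough to show that the last column of $A$ is rarely in the span of the others. This averaging step goes back to Rudelson and Vershynin \cite{RV} and is used in \cite{FKS,DGM}. The event in question is a quadratic condition on the last column. In \cite{DGM} it is analyzed by distinguishing three cases for the kernel of the complementary minor $M$, building a pseudoinverse of $M$, proving that the pseudoinverse has many non-zero entries, and applying a quadratic Littlewood--Offord inequality.

We instead resample a twentieth of the column and subtract the two quadratic conditions, which leaves a linear one. This is the decoupling idea of \cite{CTV,CV08}. For an invertible minor, Vershynin \cite[Section~8.2]{Ver} and Ferber and Jain \cite{FJ} study the coefficient vector of the linear condition directly, the latter using that it is orthogonal to every row outside the resampled block. Our minor is typically singular when $d$ is well below $\log n$. We observe that the subtraction needs no inverse and no case analysis of $\ker M$. Moreover, the count from the small domain already shows that the coefficient vector is rarely sparse. For $B$, the large domain argument of \cite{DGM} takes only a few lines, and we reproduce it.

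Both steps work for every $p\le1/2$. Thus, unlike \cite{DGM}, we do not quote the known non-singularity theorems for $p\ge 3\log(n)/n$.

\section{The Small Domain}\label{sec:small}

\subsection{Two Observations on Minimal Dependencies}
The first observation is standard. The second is an $\F_2$ version of a count in \cite{DGM}.

\begin{observation}\label{obs:span}
Every $x\in\ker M$ is a linear combination of the vectors $x^S$, where $S$ ranges over the minimal dependencies of $M$ contained in $\supp(x)$.
\end{observation}
\begin{proof}
If $x\neq0$, then $\supp(x)$ contains a minimal dependency $S$. Subtracting a suitable multiple of $x^S$ strictly shrinks the support, and we conclude by induction.
\end{proof}

\begin{observation}\label{obs:parity}
Let $S$ be a minimal dependency of a $\{0,1\}$-matrix $M$ over $\F_2$, and let $k=|S|$. Then each row of $M_S$ has an even number of ones. Moreover, either $S$ is a tree dependency, so that $M_S$ has $2k-2$ ones, or $M_S$ has at least $2k$ ones.
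\end{observation}
\begin{proof}
The columns in $S$ sum to zero over $\F_2$, which is the first claim. Since $M_S$ has rank $k-1$ over $\F_2$, it has at least $k-1$ non-zero rows, each with a positive even number of ones. So if there are fewer than $2k$ ones, there are exactly $k-1$ non-zero rows, they have two ones each, and they are independent over $\F_2$. Regard them as edges on $S$. The edges of a cycle (including a pair of parallel edges) sum to zero over $\F_2$, so these $k-1$ edges contain no cycle and form a tree.
\end{proof}

\subsection{The First Moment Calculation}
We allow a few rows to be deleted, for use in Section~\ref{sec:large}.

\begin{proposition}[Small Domain]\label{prop:small}
Fix $W\subseteq[n]$ with $|W|\ge 0.9n$, and let $M$ be $A^W$ or $B^W$. With probability $1-O(e^{-d/20})$, the matrix $M$ has at most $n/40$ small minimal dependencies, and all of them are tree dependencies.
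\end{proposition}

\begin{proof}
It suffices to prove this over $\F_2$. Indeed, suppose that the conclusion holds over $\F_2$, and let $S$ be a small minimal dependency over $\R$. Reduction modulo $2$ does not increase the rank of an integer matrix, so $S$ contains a minimal dependency $S'$ over $\F_2$. Then $S'$ is a tree dependency. Hence it is dependent over $\R$, and $S=S'$.

Fix a set $S$ of $k$ columns, where $1\le k\le n/10$, and put $\mu=kp$. Let $\mathcal E_S$ be the event that every row of $M_S$ has an even number of ones, and let $Y$ be half the total number of ones in $M_S$. By Observation~\ref{obs:parity}, if $S$ is a minimal dependency over $\F_2$, then $\mathcal E_S$ holds and $Y\ge k-1$. If in addition $S$ is not a tree dependency, then $Y\ge k$.

For $M=A^W$, let $F=W\setminus S$ and let $Z$ be the number of edges of $G$ inside $S$. For $M=B^W$, let $F=W$ and $Z=0$. In both cases $|F|\ge0.8n$. For $i\in F$, let $X_i\sim\Bin(k,p)$ count the ones in row $i$ of $M_S$. The variables $Z$ and $(X_i)_{i\in F}$ are independent, and
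\begin{equation}\label{eq:Y}
Y\le Z+\frac12\sum_{i\in F}X_i.
\end{equation}

\textbf{Case 1: $\mu\ge1$.} Each $X_i$ is even with probability $\frac12(1+(1-2p)^k)\le\frac12(1+e^{-2})<0.6$. There are at most $(10e)^{n/10}$ small sets, so the sum of $\Pr[\mathcal E_S]$ over all sets in this case is at most
\begin{equation}\label{eq:case1}
(10e)^{n/10}\,(0.6)^{0.8n}\le e^{-n/15}.
\end{equation}

\textbf{Case 2: $\mu<1$.} We use the exponential moment with weight $\mu^{-Y}$. First,
\[
\E\left[\mu^{-Z}\right]\le(1+p/\mu)^{\binom k2}=(1+1/k)^{\binom k2}\le e^{k/2}.
\]
Next, $\Pr[X_i=0]\le e^{-\mu}$ and $\Pr[X_i=2m]\le\mu^{2m}/(2m)!$. Using the convexity of $e^{-\mu}$ on $[0,1]$,
\[
\E\left[\mu^{-X_i/2}\,\mathbf 1_{X_i\text{ even}}\right]
\le e^{-\mu}+\sum_{m\ge1}\frac{\mu^m}{(2m)!}
\le 1-(1-e^{-1})\mu+(\cosh(1)-1)\mu
\le 1-\frac{\mu}{12}.
\]
By eq.~\ref{eq:Y} and independence, for any $j$,
\[
\Pr[\mathcal E_S,\ Y\ge j]\le\mu^j\,\E\left[\mu^{-Y}\mathbf 1_{\mathcal E_S}\right]
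\le\mu^je^{k/2}\left(1-\frac\mu{12}\right)^{0.8n}\le\mu^je^{k/2-dk/15}.
\]
Since $\binom nk\mu^k\le(ed)^k$, this gives
\begin{equation}\label{eq:case2}
\binom nk\Pr[\mathcal E_S,\ Y\ge j]\le\mu^{j-k}\theta^k,
\qquad\text{where }\theta=e^{3/2}\,d\,e^{-d/15}.
\end{equation}

We now sum eq.~\ref{eq:case2} over $k$ and add eq.~\ref{eq:case1}. Note that $\sum_{k\ge1}\theta^k=O(e^{-d/20})$. Taking $j=k$, the expected number of small minimal dependencies over $\F_2$ that are not tree dependencies is $O(e^{-d/20})$. Taking $j=k-1$ and using $1/\mu\le1/p\le n$, the expected number of all small minimal dependencies over $\F_2$ is $O(ne^{-d/20})$. Markov's inequality, applied to each count, completes the proof.
\end{proof}

\section{The Large Domain}\label{sec:large}

\subsection{Anti-concentration}
The Erd\H{o}s--Littlewood--Offord inequality \cite{Erd} states that if $v_1,\dots,v_m$ are non-zero reals and $\xi_1,\dots,\xi_m$ are independent $\Ber(1/2)$ variables, then for every $c\in\R$,
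\[
\Pr\Big[\sum_i v_i\xi_i=c\Big]\le 2^{-m}\binom m{\lfloor m/2\rfloor}\le\frac1{\sqrt{m+1}}.
\]
We pass to general $p$ by thinning, as in \cite[Lemma~8.2]{CV08}.

\begin{lemma}\label{lem:LO}
Let $v$ be a fixed real vector with $m\ge1$ non-zero entries, and let $z$ have independent $\Ber(p)$ entries. Then $\Pr[v^\top z=c]\le(2pm)^{-1/2}$ for every $c\in\R$.
\end{lemma}
\begin{proof}
Write $z_i=\eta_i\xi_i$, with all $\eta_i\sim\Ber(2p)$ and $\xi_i\sim\Ber(1/2)$ independent. Let $J\sim\Bin(m,2p)$ count the $i\in\supp(v)$ with $\eta_i=1$. Conditioning on $\eta$ and then applying Cauchy--Schwarz,
\[
\Pr[v^\top z=c]^2\le\E\left[\frac1{\sqrt{J+1}}\right]^2\le\E\left[\frac1{J+1}\right]=\frac{1-(1-2p)^{m+1}}{2p(m+1)}\le\frac1{2pm}.\qedhere
\]
\end{proof}

\subsection{The Large Domain for $B$}

\begin{lemma}\label{lem:largeB}
The probability that $B$ and $B^\top$ both have dense kernel vectors is $O(d^{-1/2})$.
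\end{lemma}
\begin{proof}
Let $\mathcal F_i$ be the event that $B$ has a dense kernel vector and that row $i$ of $B$ is in the span of the other rows. Reveal the other rows, and choose a dense vector $w$ orthogonal to all of them if there is one. For $\mathcal F_i$ to hold, $w$ must exist and must be orthogonal to row $i$. Hence $\Pr[\mathcal F_i]\le\sqrt{5/d}$ by Lemma~\ref{lem:LO}.

If both matrices have dense kernel vectors, then $\mathcal F_i$ holds for every $i$ in the support of a dense kernel vector of $B^\top$, and so for more than $n/10$ indices. By Markov's inequality, this has probability at most $10\sqrt{5/d}$.
\end{proof}

\subsection{The Large Domain for $A$}

\begin{lemma}\label{lem:largeA}
The probability that $A$ has a dense kernel vector is $O(d^{-1/4})$.
\end{lemma}
\begin{proof}
Let $q$ be the probability that the last column of $A$ is in the span of the other columns. A dense kernel vector puts more than $n/10$ columns in the span of the others. By symmetry and Markov's inequality this has probability at most $10q$, so it suffices to show that $q^2=O(d^{-1/2})$.

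Write
\[
A=\begin{pmatrix}M&a\\a^\top&0\end{pmatrix}.
\]
Then $q$ is the probability of the event
\[
\mathcal E(a):=\left\{\exists x\in\R^{n-1}:\ Mx=a\ \text{ and }\ x^\top Mx=0\right\}.
\]
Let $U$ consist of the first $\lfloor n/20\rfloor$ indices and let $W=[n-1]\setminus U$, so that $|W|\ge0.9n$. Split $a=(y,z)$ into its coordinates in $U$ and in $W$. Let $y'$ be a copy of $y$ independent of $A$, and put $a'=(y',z)$. Given $M$ and $z$, the events $\mathcal E(a)$ and $\mathcal E(a')$ are independent and equally likely. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
q^2\le\E\left[\Pr[\mathcal E(a)\mid M,z]^2\right]=\Pr[\mathcal E(a)\cap\mathcal E(a')].
\end{equation}

Whenever the system
\begin{equation}\label{eq:w}
Mw=a-a'=(y-y',0)
\end{equation}
is solvable, let $w$ be its solution of least Euclidean norm. Both the solvability and the vector $w$ are determined by $(M,y,y')$, which is independent of $z$.

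Suppose that $\mathcal E(a)$ and $\mathcal E(a')$ hold, with witnesses $x$ and $x'$. Then $x-x'$ solves eq.~\ref{eq:w}, so $w$ exists and $Mw=M(x-x')$. Because $M$ is symmetric,
\[
w^\top(a+a')=w^\top M(x+x')=(x-x')^\top M(x+x')=x^\top Mx-(x')^\top Mx'=0.
\]
Writing $w=(w_U,w_W)$, this says that
\begin{equation}\label{eq:linear}
2\,w_W^\top z=-w_U^\top(y+y').
\end{equation}
Hence, on $\mathcal E(a)\cap\mathcal E(a')$, one of the following two events occurs. We bound their unconditional probabilities.

\textbf{Case 1: $w$ exists, is dense, and satisfies eq.~\ref{eq:linear}.} Condition on $(M,y,y')$. If $w$ is dense, then $w_W$ has more than $n/10-|U|\ge n/20$ non-zero entries. By Lemma~\ref{lem:LO} applied to $z$, this case has probability at most $\sqrt{10/d}$.

\textbf{Case 2: $w$ exists and is sparse.} Let $V$ be the span of the sparse vectors in $\ker(M^W)$, a space that depends only on $M$. By Observation~\ref{obs:span}, $\dim V$ is at most the number of small minimal dependencies of $M^W$. Each of these is also a minimal dependency of $A^W$, since $M^W$ is $A^W$ without its last column. So Proposition~\ref{prop:small} gives $\dim V\le n/40$ with probability $1-O(e^{-d/20})$. Condition on such an $M$ and on $y'$.

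If $w$ is sparse, then the rows of eq.~\ref{eq:w} indexed by $W$ show that $w\in V$. The rows indexed by $U$ then show that
\[
y\in y'+M^UV.
\]
The right hand side is a fixed affine subspace of $\R^U$, of some dimension $r\le n/40$. Following Odlyzko \cite{Odl}, choose $r$ coordinates that determine all the others on this subspace. Given these coordinates of $y$, each remaining one takes its required value with probability at most $1-p$, independently. So $y$ lies in the subspace with probability at most
\[
(1-p)^{|U|-r}\le(1-p)^{n/40-1}\le2e^{-d/40}.
\]

Substituting both cases into eq.~\ref{eq:CS} gives $q^2\le\sqrt{10/d}+O(e^{-d/40})=O(d^{-1/2})$.
\end{proof}

\section{Proof of the Characterization: Theorem~\ref{char:A} and Theorem~\ref{char:B}}\label{sec:char}

If a minimal dependency $S$ is not small, then $x^S$ is a dense kernel vector.

\begin{proof}[Proof of Theorem~\ref{char:A}]
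With probability $1-O(d^{-1/4})$, all minimal dependencies of $A$ are small by Lemma~\ref{lem:largeA}, and all the small ones are tree dependencies by Proposition~\ref{prop:small} with $W=[n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{char:B}]
The matrices $B$ and $B^\top$ have the same distribution, so Proposition~\ref{prop:small} with $W=[n]$ applies to both. By Lemma~\ref{lem:largeB}, with probability $1-O(d^{-1/2})$ one of them has only small minimal dependencies.
\end{proof}

\section{Proof of the Rank Formulas: Theorem~\ref{thm:A} and Theorem~\ref{thm:B}}\label{sec:ks}

What remains is deterministic, and holds for any order of leaf removal. The first part of the next lemma is well known. The second is the link between trees and leaf removal noted in \cite{DGM}.

\begin{lemma}[Leaf Removal]\label{lem:leaf}
Let $Q$ be the adjacency matrix of a graph. Let $K$ be the vertex set of its Karp--Sipser core, and let $Q_{\KS}$ be the adjacency matrix of the core.
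\begin{enumerate}
\item Restriction to $K\cup I_{\KS}$ is an isomorphism from $\ker Q$ onto $\ker Q_{\KS}\oplus\R^{I_{\KS}}$.
\item Every tree dependency of $Q$ is disjoint from $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $u$ be a leaf with neighbor $v$, and consider the system $Qx=0$. The equation at $u$ says that $x_v=0$. The equation at $v$ expresses $x_u$ in terms of the other coordinates. The remaining equations do not involve $x_u$, and given $x_v=0$ they are exactly the kernel equations of the graph with $u$ and $v$ deleted. So restriction is an isomorphism of kernels at each step of leaf removal. The final graph is the core together with the isolated vertices $I_{\KS}$.

(2) Let $S$ be a tree dependency, and suppose that $j\in S\cap K$. For each neighbor $i\in K$ of $j$, row $i$ of $Q_S$ is an edge $\{j,j'\}$ of the tree. We must have $j'\in K$. Otherwise row $i$ of $Q_{\KS}$ would meet $\supp(x^S)$ only in $j$, whereas by (1) it is orthogonal to the restriction of $x^S$ to $K$. As $j$ has at least two neighbors in $K$, every vertex of $S\cap K$ lies on at least two tree edges inside $S\cap K$. No non-empty forest has this property.
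\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume the conclusion of Theorem~\ref{char:A}, and apply Lemma~\ref{lem:leaf} with $Q=A$. By Observation~\ref{obs:span}, $\ker A$ is spanned by the vectors $x^S$ of tree dependencies. By part (2), every vector in $\ker A$ therefore vanishes on $K$. Part (1) now gives $\ker A_{\KS}=\{0\}$ and $\corank(A)=|I_{\KS}|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Lemma~\ref{lem:leaf} to the adjacency matrix $Q=\left(\begin{smallmatrix}0&B\\B^\top&0\end{smallmatrix}\right)$ of $H$, whose kernel is $\ker B^\top\oplus\ker B\subseteq\R^L\oplus\R^R$. Let $B_{\KS}$ be the bi-adjacency matrix of $H_{\KS}$. Restriction respects the two sides, so part (1) splits into isomorphisms
\[
\ker B\cong\ker B_{\KS}\oplus\R^{I_{\KS}\cap R},
\qquad
\ker B^\top\cong\ker B_{\KS}^\top\oplus\R^{I_{\KS}\cap L}.
\]
Since $B$ is square, both left hand sides have dimension $\corank(B)$. Thus
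\[
\corank(B)\ge\max\left(|I_{\KS}\cap L|,\,|I_{\KS}\cap R|\right).
\]

Now assume the conclusion of Theorem~\ref{char:B}. After exchanging $L$ and $R$ if necessary, all minimal dependencies of $B$ are tree dependencies. They are also tree dependencies of $Q$, so Observation~\ref{obs:span} and part (2) show that every vector in $\ker B$ vanishes on $K\cap R$. By the first isomorphism, $B_{\KS}$ has full column rank and $\corank(B)=|I_{\KS}\cap R|$. Hence the lower bound is attained.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLS} C. Bordenave, M. Lelarge and J. Salez, \emph{The rank of diluted random graphs}, Ann. Probab. 39 (2011), 1097--1121.

\bibitem{CTV} K. P. Costello, T. Tao and V. Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. 135 (2006), 395--413.

\bibitem{CV08} K. P. Costello and V. Vu, \emph{The rank of random graphs}, Random Structures Algorithms 33 (2008), 269--285.

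\bibitem{CV10} K. P. Costello and V. Vu, \emph{On the rank of random sparse matrices}, Combin. Probab. Comput. 19 (2010), 321--342.

\bibitem{DGM} P. DeMichele, M. Glasgow and A. Moreira, \emph{On the rank, kernel, and core of sparse random graphs}, arXiv:2105.11718.

\bibitem{Erd} P. Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{FJ} A. Ferber and V. Jain, \emph{Singularity of random symmetric matrices---a combinatorial approach to improved bounds}, Forum Math. Sigma 7 (2019), e22.

\bibitem{FKS} A. Ferber, M. Kwan and L. Sauermann, \emph{Singularity of sparse random matrices: simple proofs}, Combin. Probab. Comput. 31 (2022), 21--28.

\bibitem{GKSS} M. Glasgow, M. Kwan, A. Sah and M. Sawhney, \emph{The exact rank of sparse random graphs}, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1692.

\bibitem{KS} R. M. Karp and M. Sipser, \emph{Maximum matchings in sparse random graphs}, 22nd Annual Symposium on Foundations of Computer Science (1981), 364--375.

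\bibitem{Odl} A. M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A 47 (1988), 124--133.

\bibitem{RV} M. Rudelson and R. Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. 218 (2008), 600--633.

\bibitem{Ver} R. Vershynin, \emph{Invertibility of symmetric random matrices}, Random Structures Algorithms 44 (2014), 135--182.

\end{thebibliography}

\end{document}
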